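\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textheight=8.85in,textwidth=6.75in]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Log}{Log}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{\,d}

\title{A Sturm Sequence for Dedekind Jensen Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The generalized Riemann hypothesis for a number field $K$ predicts
that the Jensen polynomials $J_{K,d}$ of its completed zeta-function
have only real zeros. By a uniform saddle-point analysis, Ono proved
unconditionally that $J_{K,d}$ has at least $d-C_K\sqrt{d\log d}$
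distinct negative zeros when $d$ is large. We give a short proof of
this theorem that needs no asymptotic formula for $J_{K,d}$.
The reciprocal polynomials of consecutive degrees form a Sturm
sequence on an interval of length comparable to $\log d$, and the
theorem follows by counting sign changes at its two endpoints.
The zeros obtained in this way are simple.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The Riemann Hypothesis (RH) places all zeros of the entire function
$\xi(s)=\frac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)$ on the line
$\Re s=1/2$. Work of Jensen \cite{Jensen} and P\'olya \cite{Polya}
turns it into a statement about polynomials. The symmetry
$\xi(s)=\xi(1-s)$ allows us to write
\[
 \xi\!\left(\frac12+\sqrt z\right)=\sum_{j\ge0}\frac{\gamma(j)}{j!}z^j,
 \qquad
 J^{d,n}(X)=\sum_{j=0}^d\binom dj\gamma(n+j)X^j,
\]
and $J^{d,n}$ is the Jensen polynomial of degree $d$ and shift $n$.
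Then RH holds exactly when every unshifted polynomial $J_d=J^{d,0}$
is \emph{hyperbolic}, that is, has no nonreal zeros.

Much of the recent literature concerns large shifts. Griffin, Ono,
Rolen, and Zagier \cite{GORZ} obtained hyperbolicity when $n$ is
large in terms of $d$, and an effective threshold was given in
\cite{GORTTW}. Kim and Lee \cite{KL} lowered the threshold to
$O_\varepsilon(d^{1/2+\varepsilon})$, while Wagner \cite{Wagner}
carried the fixed-degree result over to other $L$-functions.
For shift zero, a theorem of Chasse \cite{Chasse} and the
computations of Platt and Trudgian \cite{PT} settle the degrees
$d\le9\cdot10^{24}$. For unbounded degree, Ono \cite{Ono} recently
proved the following.

\begin{theorem}[Ono]\label{thm:main}
For some absolute constant $C>0$ and all $d\ge2$, the number of
distinct negative zeros of $J_d$ is at least $d-C\sqrt{d\log d}$.
\end{theorem}

This is a special case of his theorem for number fields. Suppose that
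$K$ has $r_1$ real places, $r_2$ complex places, degree $N=r_1+2r_2$,
and absolute discriminant $\Delta_K$. We complete its Dedekind
zeta-function by setting
\[
 \xi_K(s)=\frac12s(s-1)\Delta_K^{s/2}
 \bigl(\pi^{-s/2}\Gamma(s/2)\bigr)^{r_1}
 \bigl(2(2\pi)^{-s}\Gamma(s)\bigr)^{r_2}\zeta_K(s),
\]
and we define
\begin{equation}\label{eq:FK}
 F_K(z)=\xi_K\!\left(\frac12+\sqrt z\right)
       =\sum_{j\ge0}\frac{\gamma_K(j)}{j!}z^j,
 \qquad
 J_{K,d}(X)=\sum_{j=0}^d\binom dj\gamma_K(j)X^j.
\end{equation}
Our purpose is to give a short proof of the next statement. With
``distinct'' in place of ``simple,'' it is the main theorem of
\cite{Ono}.

\begin{theorem}\label{thm:Dedekind}
Let $K$ be a number field. There are constants $C_K>0$ and
$d_0(K)\ge2$ with the following property. If $d\ge d_0(K)$, then
$J_{K,d}$ does not vanish identically, and the number of its simple
negative zeros is at least $d-C_K\sqrt{d\log d}$.
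\end{theorem}

\begin{remark}
The theorem is unconditional, and it allows $\zeta_K(1/2)=0$.
All that we use about the zeros of $\xi_K$ is that they lie in the
critical strip, and we learn nothing new about them. See Farmer
\cite{Farmer} on why results of this kind are weak evidence for RH.
\end{remark}

Like Ono, we work with reciprocal polynomials, which we normalize by
the generating function
\begin{equation}\label{eq:generating}
 f_q(z)=F_K(-z)e^{qz}=\sum_{k\ge0}P_k(q)z^k.
\end{equation}
Comparing coefficients, we find that $P_k$ is a real polynomial of
degree at most $k$ and that
\begin{equation}\label{eq:dictionary}
 P_k(q)=\frac{q^k}{k!}\,J_{K,k}(-1/q),\qquad P_k'=P_{k-1}.
\end{equation}
Thus we want to count the positive zeros of $P_d$. Ono does this by
approximating $P_d$ with a multiple of a cosine. That requires
following two saddle points as $q$ varies, with estimates that remain
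uniform as the saddles coalesce, and then computing the total change
of the phase.

We let the degree vary instead. The key is Sturm's condition
\begin{equation}\label{eq:Sturm}
 P_k(q)=0\quad\Longrightarrow\quad P_{k-1}(q)P_{k+1}(q)<0,
\end{equation}
a special case of the Tur\'an inequalities that are classically
linked with Jensen polynomials \cite{CC}. We verify it for large $k$
in two ranges of $q$.

For $0\le q\le1/20$, a failure of \eqref{eq:Sturm} would produce a
short chain of zeros of $f_q,f_q',f_q'',\dots$, and $f_q$ grows too
slowly to have one. This range contains the point where the saddles
coalesce, yet it needs no information about the gamma factors.
The method combines Jensen's disks \cite{Jensen} with an inequality
of Gontcharoff \cite{Gontcharoff}. We take it from the work of Kim
\cite{Kim90,Kim96} and of Ki and Kim \cite{KK} on zeros of successive
derivatives, and apply it uniformly to the family $f_q$.

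For $q$ between $1/20$ and a small multiple of $\log k$, we write
$P_k(q)$ as an integral over a horizontal line. The argument of the
integrand is nearly constant on an interval that carries almost all
of its mass, so there is no need to evaluate the integral. As in
\cite{Ono}, the upper limit on $q$ keeps this mass in a half-plane
where $\zeta_K$ is close to $1$. The same mechanism appears in work on
the de Bruijn--Newman constant \cite{KKL,Polymath}. At the upper limit,
this argument also shows that the sequence $P_k(q)$ seldom changes
sign, whereas at $q=0$ it eventually alternates. The lost sign changes
count the zeros of $P_d$.

Section~\ref{sec:preliminaries} lists the classical facts that we use
and derives the line integral. Sections~\ref{sec:chains}
and~\ref{sec:line} treat the two ranges of $q$, and the zeros are
counted in Section~\ref{sec:counting}. No result of \cite{Ono} is
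assumed, and the lemmas of Jensen and Gontcharoff are proved in the
forms that we need.

\section{The zeta-function and a line integral}\label{sec:preliminaries}

We collect the required properties of $\zeta_K$ and then put Cauchy's
formula for $P_k$ in a convenient form. From now on $K$ is fixed,
we abbreviate $F_K$ to $F$, and all thresholds and implied constants
may depend on $K$.

\subsection{Classical facts}

The function $\xi_K$ is real entire of order one, satisfies
$\xi_K(s)=\xi_K(1-s)$, and has no zeros outside $0\le\Re s\le1$
\cite[Section~5.10]{IK}. Hence $F$ is real entire of order $1/2$.
In particular, it has infinitely many zeros, and $F(1)=\xi_K(3/2)\ne0$.
Each zero $z=x+iy$ of $f_q$ equals $-(\beta+it)^2$ for some real
$\beta,t$ with $|\beta|\le1/2$. Since $y^2=4\beta^2t^2\le t^2$, these
zeros satisfy
\begin{equation}\label{eq:parabola}
 y^2\le|z|\qquad\text{and}\qquad y^2\le x+\tfrac14.
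\end{equation}
Hadamard's factorization of $F$ expresses $F(w^2)$ as a product of
constant multiples of factors $w-\rho$ with $\Re\rho\le1/2$.
For $0\le u\le1$ we have $|u-\Re\rho|\le1-\Re\rho$, and so
\begin{equation}\label{eq:strip}
 \bigl|F\bigl((u+iT)^2\bigr)\bigr|\le\bigl|F\bigl((1+iT)^2\bigr)\bigr|
 \qquad(0\le u\le1,\ T>0).
\end{equation}

For $\Re w\ge1$, write $F(w^2)=G(w)\zeta_K(1/2+w)$. Stirling's
estimate $\Gamma'(s)/\Gamma(s)=\Log s+O(1/|s|)$, valid for
$\Re s\ge1/2$, gives
\begin{equation}\label{eq:Stirling}
 \frac{G'(w)}{G(w)}=\frac N2\Log\frac w{2\pi}+\frac12\log\Delta_K
   +O\!\left(\frac1{|w|}\right)\qquad(\Re w\ge1).
\end{equation}
The Euler product shows that $\zeta_K'/\zeta_K$ is bounded on
$\Re s\ge3/2$, and that $\zeta_K(s)\to1$ uniformly as $\Re s\to\infty$.
We fix $a\ge2$ and $\delta>0$ with
\begin{equation}\label{eq:a-delta}
 |\zeta_K(s)-1|\le\frac14\quad(\Re s\ge a),
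 \qquad \delta=\frac1{200Na}.
\end{equation}

\subsection{The line integral}

The factor $e^{qz}$ becomes a Gaussian in the variable $w=\sqrt{-z}$,
which allows us to integrate along horizontal lines.

\begin{lemma}\label{lem:integral}
Let $q,T>0$, and put $w=u+iT$ and $\omega=iT/w$. For every $k\ge0$,
we have
\begin{equation}\label{eq:integral}
 \frac\pi2T^{2k+1}P_k(q)
 =\Re\int_0^\infty F(w^2)e^{-qw^2}\omega^{2k+1}\dd u.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:generating}, the function
$\Phi(w)=F(w^2)e^{-qw^2}w^{-2k-1}$ has residue $(-1)^kP_k(q)$ at zero.
It decays rapidly at both ends of the strip $|\Im w|\le T$, because
$F(w^2)$ has order one. Integrate around this strip. Since $\Phi$ is
odd and $\Phi(\overline w)=\overline{\Phi(w)}$, we obtain
\[
 (-1)^kP_k(q)=-\frac1\pi\int_{-\infty}^\infty\Im\Phi(u+iT)\dd u
             =-\frac2\pi\int_0^\infty\Im\Phi(u+iT)\dd u.
\]
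Now substitute $w^{-2k-1}=-i(-1)^kT^{-2k-1}\omega^{2k+1}$.
\end{proof}

\section{Chains of zeros}\label{sec:chains}

In this section we prove \eqref{eq:Sturm} for $0\le q\le1/20$ and
determine the signs of the $P_k(0)$. Write $f=f_q$, so that
$f^{(k)}(0)=k!\,P_k(q)$. As $f$ is not a polynomial, each
$e^{-qz}f^{(j)}(z)$ is a nonzero real entire function of order at
most $1/2$. Hadamard's theorem therefore gives
\begin{equation}\label{eq:partial-fractions}
 \frac{f^{(j+1)}(z)}{f^{(j)}(z)}=q+\sum_\alpha\frac1{z-\alpha},
\end{equation}
where $\alpha$ runs over the zeros of $f^{(j)}$ with multiplicity and
the sum converges absolutely. If the sum is empty, then the left side
is the constant $q$, which cannot be zero. So the sum is nonempty
whenever $q=0$ or the left side has a zero.

\subsection{Gontcharoff's estimate}

We first show that a chain of zeros of successive derivatives cannot
reach the origin by a short route.

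\begin{lemma}\label{lem:long}
There is an integer $k_0\ge1$ such that the following holds for
$k\ge k_0$ and $0\le q\le1/20$. If $f^{(j)}(z_j)=0$ for $0\le j<k$,
and if $z_k=0$, then
\[
 \sum_{j=1}^k|z_j-z_{j-1}|>2k.
\]
\end{lemma}

\begin{proof}
Suppose that the sum is at most $2k$. The polygonal path with
successive vertices $z_k,z_{k-1},\dots,z_0,-1$ then lies in
$|z|\le2k$ and has length at most $5k$. Parameterize it as $z(s)$ by
arc length from $z_k$, and let $M$ be the maximum of $|f^{(k)}|$ on
it. For $j=k,k-1,\dots,0$, we have
\[
 |f^{(j)}(z(s))|\le\frac{Ms^{k-j}}{(k-j)!}
\]
on the part of the path from $z_j$ onward. This is clear for $j=k$,
and each further case follows by integrating $f^{(j+1)}$ from the zero
$z_j$ of $f^{(j)}$. Take $j=0$ at the end of the path, and bound $M$
by Cauchy's inequality on disks of radius $15k$. This gives
\[
 e^{-1/20}|F(1)|\le|f(-1)|\le\frac{M(5k)^k}{k!}
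 \le3^{-k}\max_{|z|\le17k}|f(z)|
 \le\left(\frac e3\right)^k\max_{|z|\le17k}|F(z)|.
\]
The right side tends to zero because $F$ has order less than one.
Since $F(1)\ne0$, this bounds $k$ independently of $q$.
\end{proof}

\subsection{Jensen's disks}

For $j\ge1$, call a zero $z$ of $f^{(j)}$ \emph{exceptional} if
$\Im z>0$, or if $z$ is real and $f^{(j-1)}(z)f^{(j+1)}(z)\ge0$.
Thus \eqref{eq:Sturm} fails precisely when $0$ is an exceptional zero
of $f^{(k)}$. Such a zero can be traced back to a zero of $f$, one
derivative at a time.

\begin{lemma}\label{lem:Jensen}
If $z$ is an exceptional zero of $f^{(j)}$, then $f^{(j-1)}$ has a
zero $\alpha$ with $|z-\Re\alpha|\le\Im\alpha$. When $j\ge2$, this
zero can be chosen to be exceptional.
\end{lemma}

\begin{proof}
If $f^{(j-1)}(z)=0$, then $\alpha=z$ has the required properties.
Otherwise $\psi=f^{(j)}/f^{(j-1)}$ vanishes at $z$. Consider the
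nonempty sum
\[
 \sum_\alpha\frac{|z-\Re\alpha|^2-(\Im\alpha)^2}
                 {|z-\alpha|^2\,|z-\overline\alpha|^2}
\]
over the zeros of $f^{(j-1)}$. Pairing conjugate zeros in
\eqref{eq:partial-fractions} shows that it equals
$-\Im\psi(z)/\Im z=0$ if $\Im z>0$, and that it equals
$-\psi'(z)=-f^{(j+1)}(z)/f^{(j-1)}(z)\le0$ if $z$ is real.
Hence $|z-\Re\alpha|\le|\Im\alpha|$ for some $\alpha$. This $\alpha$
is nonreal because $\alpha\ne z$, and after conjugation we may assume
that $\Im\alpha>0$.
\end{proof}

The zeros of $f$ lie so close to the real axis that the resulting
chain would be too short for Lemma~\ref{lem:long}.

\begin{proposition}\label{prop:small}
If $k\ge k_0$, then \eqref{eq:Sturm} holds for $0\le q\le1/20$,
and $P_k(0)P_{k+1}(0)<0$.
\end{proposition}

\begin{proof}
Suppose that \eqref{eq:Sturm} fails. Starting from $z_k=0$,
Lemma~\ref{lem:Jensen} supplies zeros $z_j=x_j+iy_j$ of $f^{(j)}$ for
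$j=k-1,\dots,0$, with $y_j\ge0$ and
\[
 (x_j-x_{j-1})^2\le y_{j-1}^2-y_j^2\qquad(1\le j\le k).
\]
Since $0\le y_j\le y_{j-1}$, the same bound holds for
$(y_j-y_{j-1})^2$. Let $L=\sum_{j=1}^k|z_j-z_{j-1}|$. The
Cauchy--Schwarz inequality and \eqref{eq:parabola} yield
\[
 L^2\le2k\sum_{j=1}^k(y_{j-1}^2-y_j^2)=2ky_0^2\le2k|z_0|\le2kL.
\]
Thus $L\le2k$, contrary to Lemma~\ref{lem:long}.

For the second assertion, take $q=0$ and argue as in the Gauss--Lucas
theorem. By \eqref{eq:partial-fractions}, a zero $z$ of $f^{(j+1)}$
is either a zero of $f^{(j)}$ or the average of the zeros $\alpha$ of
$f^{(j)}$ with weights $|z-\alpha|^{-2}$. By \eqref{eq:parabola} and
induction, all zeros of all derivatives lie in the closed convex set
$y^2\le x+1/4$. If $f^{(k)}$ had a zero with $x\le0$, then the same
averaging would give such a zero $z_j$ of $f^{(j)}$ for every $j<k$.
These points have $-1/4\le x\le0$ and $x^2+y^2\le(x+1/2)^2\le1/4$.
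Together with $z_k=0$ they would form a chain of length at most $k$,
again contrary to Lemma~\ref{lem:long}. So every zero $\alpha$ of
$f^{(k)}$ has $\Re\alpha>0$, and
\[
 \frac{f^{(k+1)}(0)}{f^{(k)}(0)}=-\sum_\alpha\Re\frac1\alpha<0.
 \qedhere
\]
\end{proof}

\section{The integrand on a horizontal line}\label{sec:line}

We now use Lemma~\ref{lem:integral} to compare $P_k(q)$ with its
neighbors in the range
\begin{equation}\label{eq:range}
 \frac1{20}\le q\le\delta\log k.
\end{equation}
Throughout this section $k$ is sufficiently large, and all estimates
are uniform in $q$. Define positive numbers $T$ and $U$ by
\begin{equation}\label{eq:T}
 2qT=\frac{2k+1}T+\frac{N\pi}4,\qquad U=\frac{N\log k}q.
\end{equation}
The height $T$ is chosen to remove the oscillation from the integrand,
and $U$ marks the start of its tail. As $k\to\infty$, we have
\begin{equation}\label{eq:sizes}
 T\sim\sqrt{\frac kq},\qquad \log T\sim\frac12\log k,\qquad
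 \frac{2k+1}{T^2}\le2q,\qquad 200a\le U\ll\log k.
\end{equation}
With $w=u+iT$ and $\omega=iT/w$ as before, put
\[
 \phi(u)=F(w^2)e^{-qw^2}\omega^{2k+1},\qquad
 I_0=\int_a^U|\phi(u)|\dd u,\qquad I_1=\int_a^Uu|\phi(u)|\dd u,
\]
so that $I_1\ge I_0>0$. For $u\ge1$, equation \eqref{eq:Stirling} gives
\begin{equation}\label{eq:log-derivative}
 \frac d{du}\log\frac{\phi(u)}{\zeta_K(1/2+w)}
 =\frac N2\Log\frac w{2\pi}+\frac12\log\Delta_K-2qw-\frac{2k+1}w
  +O\!\left(\frac1T\right).
\end{equation}

\subsection{The modulus and the argument}

The real part of \eqref{eq:log-derivative} confines the mass of $\phi$
to $[a,U]$, and the imaginary part controls its argument there.

\begin{lemma}\label{lem:integrand}
We have
\begin{equation}\label{eq:mass}
 \int_{[0,a]\cup[U,\infty)}(1+u)|\phi(u)|\dd u=o(I_0).
\end{equation}
Moreover, there is a real number $\vartheta=\vartheta(k,q)$ such that
\begin{equation}\label{eq:argument}
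 \bigl|\phi(u)-e^{i\vartheta}|\phi(u)|\bigr|\le\frac3{10}|\phi(u)|
 \qquad(a\le u\le U).
\end{equation}
\end{lemma}

\begin{proof}
Since $\zeta_K'/\zeta_K$ is bounded on $\Re s\ge3/2$, we have
\[
 (\log|\phi|)'(u)=\frac N2\log|w|
   -\left(2q+\frac{2k+1}{|w|^2}\right)u+O(1)\qquad(u\ge1),
\]
and the coefficient in parentheses lies between $2q$ and $4q$.
For $1\le u\le a+2$, we have $4qu\le8a\delta\log k\le\frac1{25}\log k$,
while $\frac N2\log|w|\ge(\frac14+o(1))\log k$.
For $u\ge U/2$, we have $qu\ge\frac N2\log k$, while
\[
 \frac N2\log|w|\le\frac N2\left(\log T+\frac uT\right)
 \le\left(\frac N4+o(1)\right)\log k+qu.
\]
It follows that
\begin{equation}\label{eq:slopes}
 (\log|\phi|)'\ge\tfrac15\log k\quad\text{on }[1,a+2],\qquad
 (\log|\phi|)'\le-\tfrac15\log k\quad\text{on }[U/2,\infty).
\end{equation}
Integrating $|\phi|$ over $[a+1,a+2]$ and over $[U-2,U-1]$, we see
that $|\phi(a+1)|$ and $|\phi(U-1)|$ are at most $I_0$.
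For $0\le u\le1$, equations \eqref{eq:strip} and \eqref{eq:sizes} give
\[
 |\phi(u)|\le e^q(1+T^{-2})^{k+1/2}|\phi(1)|
 \le e^{2q}|\phi(1)|\le k^{2\delta}|\phi(1)|.
\]
Combining these bounds with \eqref{eq:slopes}, we obtain
\[
 |\phi(u)|\le k^{2\delta-1/5}I_0\quad(0\le u\le a),\qquad
 |\phi(u)|\le k^{-(u-U+1)/5}I_0\quad(u\ge U).
\]
As $2\delta<1/5$ and $U\ll\log k$, this proves \eqref{eq:mass}.

By the choice of $T$, the imaginary part of \eqref{eq:log-derivative}
is
\[
 -\frac N2\arctan\frac uT-\frac{(2k+1)u^2}{T|w|^2}
 +O\!\left(\frac1T\right)
 \ll\frac{U+qU^2}T\ll\frac{(\log k)^2}T\qquad(a\le u\le U).
\]
Hence the argument of $\phi(u)/\zeta_K(1/2+w)$ stays within $o(1)$ of
its value $\vartheta$ at $u=a$. By \eqref{eq:a-delta}, the argument of
$\zeta_K(1/2+w)$ has absolute value at most $\arcsin(1/4)<0.26$ on this
interval. This proves \eqref{eq:argument}.
\end{proof}

\subsection{Consecutive degrees}

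On a fixed line, raising the degree by one multiplies the integrand
by $\omega^2$, which is close to $1+2iu/T$. The rescaled values
$P_{k+j}(q)$ are therefore governed by $\cos\vartheta$, and their
differences by $\sin\vartheta$. These two numbers cannot both be small.

\begin{proposition}\label{prop:large}
Let $k$ be sufficiently large, let $q$ satisfy \eqref{eq:range}, and
put $H=\lfloor\delta\sqrt{kq}/\log k\rfloor$. Then $H\ge2$, and the
numbers
\[
 b_j=\frac\pi2T^{2k+2j+1}P_{k+j}(q)\qquad(0\le j\le H)
\]
are all positive, are all negative, or form a strictly monotone
sequence.
\end{proposition}

\begin{proof}
Clearly $H\to\infty$. Lemma~\ref{lem:integral} and the identity
$\omega-1=iu\omega/T$ give
\[
 b_j=\Re\int_0^\infty\phi(u)\,\omega^{2j}\dd u,\qquad
 \frac T2(b_{j+1}-b_j)
 =\Re\int_0^\infty iu\,\phi(u)\,
        \frac{\omega^{2j+1}+\omega^{2j+2}}2\dd u.
\]
Since $|\omega|\le1$, equation \eqref{eq:mass} shows that the points
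outside $[a,U]$ contribute $o(I_0)$ to either integral.
For $a\le u\le U$ and integers $0\le n\le2H$, we have
\[
 |\omega^n-1|\le\frac{nu}T\le\frac{2HU}T\le2N\delta+o(1)\le\frac1{100}.
\]
By \eqref{eq:argument}, each $\phi\,\omega^n$ thus differs from
$e^{i\vartheta}|\phi|$ by at most $|\phi|/3$ on $[a,U]$. Consequently,
\[
 |b_j-I_0\cos\vartheta|\le\frac{I_0}2\quad(0\le j\le H),\qquad
 \left|\frac T2(b_{j+1}-b_j)+I_1\sin\vartheta\right|\le\frac{I_1}2
 \quad(0\le j<H).
\]
If $|\cos\vartheta|>1/2$, then every $b_j$ has the sign of
$\cos\vartheta$. Otherwise $|\sin\vartheta|>1/2$, and every difference
$b_{j+1}-b_j$ has the sign of $-\sin\vartheta$.
\end{proof}

\section{Counting the sign changes}\label{sec:counting}

The two propositions provide a Sturm sequence and control its signs
at both ends of an interval. It remains to compare the two counts.

\begin{proof}[Proof of Theorem~\ref{thm:Dedekind}]
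Let $d$ be large and put $m=\lceil\sqrt d\,\rceil$.
By Proposition~\ref{prop:small}, the numbers $P_m(0),\dots,P_d(0)$ are
nonzero and alternate in sign. In particular, $J_{K,d}$ is not the
zero polynomial, and we can choose
\[
 \tfrac12\delta\log m\le Q\le\delta\log m
\]
so that none of $P_m,\dots,P_d$ vanishes at $Q$. At any $q$ where none
of them vanishes, let $V(q)$ be the number of sign changes in
$P_m(q),\dots,P_d(q)$. Then $V(0)=d-m$.

We claim that \eqref{eq:Sturm} holds for $m<k\le d$ and $0\le q\le Q$.
For $q\le1/20$, this is Proposition~\ref{prop:small}. For larger $q$,
apply Proposition~\ref{prop:large} with $k-1$ in place of $k$.
If $P_k(q)=0$, then $b_1=0$. The sequence $b_0,b_1,b_2$ must then be
strictly monotone, so $b_0b_2<0$, as claimed.

Now let $q$ increase from $0$ to $Q$. Near a zero of $P_k$ with
$m<k<d$, its two neighbors are nonzero and have opposite signs, so
the three terms contribute exactly one sign change on each side of
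the zero. Hence $V$ can change only at zeros of the end terms $P_m$
and $P_d$, and each vanishing end term changes it by at most one.
Since $P_m$ has at most $m$ zeros, the number $Z$ of distinct zeros of
$P_d$ in $(0,Q)$ satisfies
\begin{equation}\label{eq:count}
 Z\ge V(0)-V(Q)-m=d-2m-V(Q).
\end{equation}

To bound $V(Q)$, consider the indices $m\le k<d$ with
$P_k(Q)P_{k+1}(Q)<0$. Proposition~\ref{prop:large} allows at most one
sign change among $P_k(Q),\dots,P_{k+H}(Q)$. Any two such indices
$k<k'$ therefore satisfy
\[
 k'-k\ge\left\lfloor\frac{\delta\sqrt{kQ}}{\log k}\right\rfloor
 \gg\sqrt{\frac k{\log d}}.
\]
So each interval $[x,2x]$ with $x\ge m$ contains $O(\sqrt{x\log d})$
of them, and a dyadic summation gives $V(Q)\ll\sqrt{d\log d}$.
By \eqref{eq:count}, we conclude that $Z\ge d-C_K\sqrt{d\log d}$.

At each of these $Z$ zeros we have $P_d'=P_{d-1}\ne0$, by
\eqref{eq:Sturm} with $k=d$. They are therefore simple, and by
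\eqref{eq:dictionary} the map $q\mapsto-1/q$ carries them to $Z$
simple negative zeros of $J_{K,d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $K=\mathbb Q$, and enlarge the constant until
$d-C\sqrt{d\log d}\le0$ for $2\le d<d_0(\mathbb Q)$.
\end{proof}

\begin{remark}
The zeros that we count lie to the left of $-1/Q$, where
$Q\asymp\log d$, and every real zero of $J_{K,d}$ in this half-line is
simple. Ono's longer argument gives information beyond the theorem
that ours does not, namely an asymptotic formula for $J_{K,d}$ and
the bound $O(d/(\log d)^2)$ for the size of the zeros that it counts.
\end{remark}

\section*{Appendix: AI declaration}

This paper was written by an AI system. The Lean formalization
reported in \cite{Ono} concerns Ono's proof. The argument given here
has not been formalized.

\end{document}
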